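# A short proof of global existence and decay for the cutoff Boltzmann equation with polynomial tails in $\mathbb R^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duan, Li and Liu constructed global solutions of the cutoff Boltzmann equation in the whole space for perturbations of a Maxwellian with polynomial velocity tails. We give a short, self-contained proof that treats all $-3<\gamma\le1$ at once. It also removes the $\epsilon$-loss from their decay rate for soft potentials, under the same hypotheses.

## 1. Introduction

Consider $\partial_tF+v\cdot\nabla_xF=Q(F,F)$ for $x,v\in\mathbb R^3$, where $Q=Q_+-Q_-$ and
$$Q_+(f,h)=\iint |v-u|^\gamma b(\theta)f(u')h(v')\,d\omega\,du,\qquad Q_-(f,h)=h(v)\iint |v-u|^\gamma b(\theta)f(u)\,d\omega\,du .$$
Here $\omega\in\mathbb S^2$, $v'=v-[(v-u)\cdot\omega]\omega$, $u'=u+v-v'$, and $\cos\theta=\omega\cdot(v-u)/|v-u|$. We assume
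$$-3<\gamma\le1,\qquad 0\le b(\theta)\le C|\cos\theta|,\qquad c_b:=\int b\,d\omega>0 .$$
Since $v'$ and $u'$ are even in $\omega$, we may take $b$ even in $\omega$.

Let $\mu=(2\pi)^{-3/2}e^{-|v|^2/2}$ and $\langle v\rangle=(1+|v|^2)^{1/2}$. Put
$$\nu=c_b|\cdot|^\gamma*\mu\simeq\langle v\rangle^\gamma,\qquad Kf=Q_+(\mu,f)+Q_+(f,\mu)-Q_-(f,\mu),\qquad L=\nu-K,$$
$$Sg_0=e^{-\nu(v)t}g_0(x-tv,v),\qquad Th=\int_0^te^{-\nu(v)\tau}h(t-\tau,x-\tau v,v)\,d\tau .$$
We call $F=\mu+g$ a *mild solution* if
$$g=Sg_0+TKg+TQ(g,g).\tag{1}$$
With $w_l=(1+|v|)^l$, define
$$\|f\|_{Y_{j,k}}=\|w_kf\|_{L^\infty_{x,v}}+\|w_jf\|_{L^\infty_vL^2_x},\qquad \|f\|_{X_{j,k}}=\|f\|_{Y_{j,k}}+\|w_jf\|_{L^\infty_vL^1_x}.$$

**Theorem.** *Let $-3<\gamma\le1$ and $d=\max(-\gamma,0)$. There is $k_0=k_0(\gamma,b)$ such that for all $k\ge j\ge k_0$ there are $\varepsilon_0,C>0$ with the following property. If $\mu+g_0\ge0$ and $\|g_0\|_{X_{j+d,k+d}}\le\varepsilon_0$, then (1) has a global solution with $\mu+g\ge0$ and*
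$$\|g(t)\|_{Y_{j,k}}\le C(1+t)^{-3/4}\|g_0\|_{X_{j+d,k+d}}\qquad(t\ge0).$$
*It is the only solution for which $w_{k_0}g$ is bounded on bounded time intervals.*

### Previous results

Duan, Li and Liu [DLL, Theorems 1.1 and 1.2] proved existence, uniqueness and decay under these hypotheses. Their rate is $(1+t)^{-3/4}$ for $\gamma\ge0$ and $(1+t)^{-3/4+\epsilon}$ for $\gamma<0$. Their Remark 1.2 asks whether $\epsilon$ can be removed. To my knowledge, theirs is the only earlier proof in this generality.

Polynomial tails on the torus or in bounded domains were treated in [AEP, GMM, BG, Cao]. In the whole space, [CG, CDL] treat non-cutoff kernels, and [LWW] gives pointwise estimates for hard spheres. For optimal soft-potential rates with Gaussian tails, see [St, LWYZ] and the references there.

### What is new

The theorem contains both theorems of [DLL] and allows $\epsilon=0$. The main contribution is the proof.

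The proof in [DLL] imports Cao's weighted collision estimates, two sets of kernel bounds, and two $L^2$ decay theorems. Separately for hard and soft potentials, it then develops a local theory, a four-case double Duhamel argument, and a continuation argument. We replace all this by one linear estimate and one contraction. Three devices make this possible.

1. **One collision estimate.** The weights $(1+|v|^2/l)^{-l/2}$ dominate $\mu$ and are integrable uniformly in $l$. One elementary estimate for them controls the nonlinearity and splits $K$. By Schur's test it also gives coercivity and the weighted $L^2$ bound.
2. **A scale-invariant time norm.** The norm $\int|\phi|+\sup t|\phi|$ is submultiplicative under convolution, and its value on $\nu e^{-\nu t}$ does not depend on $\nu$. This removes both the hard/soft distinction and the $\epsilon$-loss.
3. **Hölder's inequality in place of case analysis.** The passage from $L^2_x$ to $L^\infty_x$ goes through $L^p_x$ with $p$ large, where all singularities are integrable.

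Several ideas are borrowed. The splitting and decomposition go back to [Caf, AEP, GMM], and a version of them is used in [DLL]. The modified energy is a compensating function in the sense of Kawashima [Ka]; see also [DMS], and [St] for soft potentials. Trading a velocity integral for a space integral is the mechanism of [Guo, DHWY].

Besides Carleman's change of variables and standard functional analysis, we use only the linearized H-theorem [CIP, §§3.1, 7.1]:

> **(H)** The form $\int (Lf)\bar f\mu^{-1}dv$ on $L^2(\nu\mu^{-1}dv)$ is nonnegative. It vanishes exactly on $\mathcal N=\operatorname{span}\{\mu,v_1\mu,v_2\mu,v_3\mu,|v|^2\mu\}$.

Zeros of $b$ do not enlarge $\mathcal N$. Indeed, suppose the form vanishes at $\mu\phi$, and fix $u+v$ and $|v-u|$. Then $\phi(u)+\phi(v)$, as a function of the direction of $v-u$, is fixed by a spherical convolution with a probability density. Such a convolution has eigenvalues less than $1$ on nonconstant spherical harmonics. So this function is constant, and $\phi$ is an ordinary collision invariant.

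**Conventions.** Constants $c,C>0$ may depend on $\gamma,b,j,k$ unless stated otherwise. Functions are Borel and suprema are true suprema. For $g_0$ we arrange this by setting it to zero on a null set.

## 2. The collision operator

Put $y=v'-v$ and $z=u'-v$. Then $y\perp z$, $u-v=y+z$, and $|\cos\theta|=|y|/|y+z|$. Identifying $\pm\omega$, we have $du\,d\omega=2|y|^{-2}dz\,dy$. This gives Carleman's formula
$$Q_+(f,h)(v)=\int_{\mathbb R^3}\int_{y^\perp}\beta(|y|,|z|)f(v+z)h(v+y)\frac{dz\,dy}{|y|},\qquad 0\le\beta\le C(|y|^2+|z|^2)^{\frac{\gamma-1}2}.\tag{2}$$
The measure $|y|^{-1}dz\,dy=\delta(y\cdot z)\,d^3y\,d^3z$ and the bound on $\beta$ are symmetric in $y,z$.

For $l\ge6$ let
$$m_l(v)=(1+|v|^2/l)^{-l/2}.$$
Then $m_l\simeq_l w_l^{-1}$, $m_l$ decreases in $l$, and $2\mu\le m_l\le m_6$.

**Lemma 1.** *There is $C_0=C_0(\gamma,b)$ such that, for all $l\ge6$ and $h\ge0$,*
$$Q_+(m_l,m_l)\le\Big(\frac{C_0}l+\frac{C_l}{\langle v\rangle}\Big)\nu m_l,\qquad Q_-(m_l,h)\le C_0\nu h .$$

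*Proof.* Write $m=m_l$. In this proof $C$ is independent of $l$. The second bound follows from the elementary inequality
$$\int|v-u|^\gamma\langle u\rangle^{-5}du\le C\nu(v).\tag{3}$$

For the first, consider the collisions with $|v|\ge1$ and $\min(|v'|,|u'|)\le|v|/\sqrt l$. By the symmetry in (2) we may assume $|v'|\le|v|/\sqrt l$. Then $|y|\ge|v|/2$, so $\beta/|y|\le C|v|^{\gamma-2}$. Conservation of energy gives $|u'|^2\ge s_0:=(1-1/l)|v|^2$. In polar coordinates on the plane $v+y^\perp$, the integral of $m(u')$ over this range is at most
$$\pi\int_{s_0}^\infty\Big(1+\frac sl\Big)^{-l/2}ds=\frac{2\pi l}{l-2}\Big(1+\frac{s_0}l\Big)^{1-l/2}\le C\Big(1+\frac{|v|^2}l\Big)m(v),$$
because $(1-1/l)^{1-l/2}\le\sqrt e$. Since $\int m(v+y)\,dy\le\int m_6$, these collisions contribute at most $C(l^{-1}+|v|^{-2})\nu m$.

In every other collision, the slower of $u',v'$ has weight at most $C_lm(v)$. The faster has squared speed at least $(|u|^2+|v|^2)/2$, hence weight at most $C\langle v\rangle^{-1}\langle u\rangle^{-5}$. By (3), these collisions contribute at most $C_l\langle v\rangle^{-1}\nu m$. ∎

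Fix $l_0\ge6$ with $2C_0/l_0<1/20$. Set $k_0=l_0+1$, and let $k\ge j\ge k_0$. By Lemma 1 there is $M$ such that
$$2Q_+(m_l,m_l)+Q_-(m_l,\mu)\le\Big(\frac\nu{20}+C\mathbf 1_{|v|\le M}\Big)m_l\qquad\text{for } l\in\{l_0,\,l_0+6,\,j,\,k\}.\tag{4}$$

**The kernel of $K$.** By (2), $Kf(v)=\int\kappa(v,\eta)f(\eta)\,d\eta$, where, with $y=\eta-v$,
$$\kappa(v,\eta)=\frac1{|y|}\int_{y^\perp}\big[\beta(|y|,|z|)+\beta(|z|,|y|)\big]\mu(v+z)\,dz-c_b|y|^\gamma\mu(v).$$
Since $\mu\le m_l$, the integral $\int|\kappa(v,\eta)|m_l(\eta)\,d\eta$ is at most the left side of (4).

We have $\beta\le C(|y||z|)^{(\gamma-1)/2}$ and $-2<(\gamma-1)/2\le0$. The integral of $|z|^{(\gamma-1)/2}$ against any translate of $\mu$ over $y^\perp$ is therefore uniformly bounded. With $\alpha=(3-\gamma)/2\in[1,3)$, and using $-\alpha\le\gamma\le1$, we get
$$|\kappa(v,\eta)|\le C\big(|v-\eta|^{-\alpha}+\langle\eta\rangle\big).\tag{5}$$

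**The splitting.** Let $B_N=\{|v|\le N\}$. Write $K=A+R$, where the kernel of $A$ is $\kappa$ restricted to $\{v,\eta\in B_N,\ |v-\eta|\ge1/N\}$. Let $r$ be the kernel of $R$. We fix $N$ so large that, for the four exponents in (4),
$$\int|r(v,\eta)|m_l(\eta)\,d\eta\le\frac1{20}\nu(v)m_l(v)\quad\text{for all }v.\tag{6}$$
This is possible: for $|v|>M$ it follows from (4), and for $|v|\le M$ the left side tends to zero uniformly as $N\to\infty$, by (5). Also by (5),
$$|Af|\le C\,\mathbf 1_{B_N}\int_{B_N}|f(\eta)|\,d\eta .\tag{7}$$

## 3. Linear decay for compactly supported velocities

Let $H=L^2(\mu^{-1}dv)$, with inner product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. For a weight $W$, let $H_W$ be the space with norm $\|f\|_W=\|W^{1/2}f\|$.

For $z\perp y=\eta-v$, expanding the squares gives Grad's identity [Gr]:
$$\mu(v+z)\sqrt{\mu(\eta)/\mu(v)}=e^{-|y|^2/8}\,\mu\big(\tfrac{v+\eta}2+z\big).$$
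So $\kappa(v,\eta)\sqrt{\mu(\eta)/\mu(v)}$ is symmetric, and its modulus is at most $Ce^{-|y|^2/8}(|y|^{-\alpha}+|y|^\gamma)$. By Young's inequality, $K$ is bounded and self-adjoint on $H$. Since $\langle v\rangle\le2\langle\eta\rangle\langle y\rangle$, it is also bounded on $H_{\langle v\rangle^6}$.

Next let $W=m_{l_0}/m_l$ with $l\in\{l_0,l_0+6\}$, so that $W=1$ or $W\simeq\langle v\rangle^6$. The function $s(v,\eta)=|r(v,\eta)|/\mu(v)$ is symmetric. By Cauchy–Schwarz and (6),
$$|\langle Rf,Wh\rangle|\le\Big(\iint s\,|f(\eta)|^2\frac{m_{l_0}(v)}{m_l(\eta)}\Big)^{\frac12}\Big(\iint s\,W(v)|h(v)|^2\frac{m_l(\eta)}{m_l(v)}\Big)^{\frac12}\le\frac1{20}\|f\|_{W\nu}\|h\|_{W\nu}.\tag{8}$$

Take $W=1$. On $H_\nu$, the self-adjoint operator $\nu^{-1}L=(1-\nu^{-1}R)-\nu^{-1}A$ is an invertible operator plus a Hilbert–Schmidt one, so it is Fredholm. Let $f^\perp$ be the component of $f$ orthogonal to $\mathcal N$ in $H_\nu$. By (H),
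$$\langle Lf,f\rangle\ge c\|f^\perp\|_\nu^2,\qquad|\langle Lf,h\rangle|\le C\|f^\perp\|_\nu\|h\|_\nu .\tag{9}$$

Let $U(t)$ be the semigroup generated by $-v\cdot\nabla_x-L$ on $L^2_xH$. It exists because $K$ is a bounded perturbation of damped transport.

**Lemma 2.** *If $f_0(x,v)$ vanishes for $|v|>N$, then*
$$\|U(t)f_0\|_{L^2_xH}\le C(1+t)^{-3/4}\sup_v\|f_0(\cdot,v)\|_{L^1\cap L^2}.$$

*Proof.* Take the Fourier transform in $x$ and fix $\xi\neq0$. Put $V=v\cdot\xi/|\xi|$ and $\sigma=|\xi|/(1+|\xi|)$. The transform $f(t)$ solves
$$f'+i|\xi|Vf+Lf=0 .$$
As $f(0)$ has compact support, this is a classical solution in $H_{\langle v\rangle^6}$, which justifies the differentiations below.

*A compensating operator.* Let $P$ and $P_0$ be the orthogonal projections of $H$ onto $\mathcal N$ and $\mathbb C\mu$. For either projection $\Pi$ and any $n$ in its range,
$$\langle[\Pi,V]Vn,n\rangle=\|(1-\Pi)Vn\|^2 .$$
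For $\Pi=P$ this vanishes only on $\mathbb C\mu$. Indeed, if $V(a_0+a_1\cdot v+a_2|v|^2)\mu\in\mathcal N$, the cubic terms give $a_2=0$ and the quadratic terms give $a_1=0$. For $\Pi=P_0$ and $n=\mu$ it equals $1$.

By compactness of the unit sphere of $\mathcal N$, for small $\delta_0>0$ the operator $J=[P+\delta_0P_0,V]$ therefore satisfies
$$\operatorname{Re}\langle JVn,n\rangle\ge c\|n\|_\nu^2\qquad(n\in\mathcal N).$$
By rotation invariance, the constants do not depend on $\xi$.

*The energy.* The operator $iJ$ is self-adjoint. Both $J$ and $JV$ are finite sums of operators $\langle\cdot,p_1\mu\rangle p_2\mu$ with polynomials $p_1,p_2$. Writing $f=n+f^\perp$ and using (9), we obtain
$$\frac d{dt}\langle iJf,f\rangle=2|\xi|\operatorname{Re}\langle JVf,f\rangle-2\operatorname{Re}\langle Lf,iJf\rangle\ge c|\xi|\|f\|_\nu^2-C(1+|\xi|)\|f^\perp\|_\nu\|f\|_\nu .$$
Set $\mathcal E=\|f\|^2-\delta|\xi|(1+|\xi|)^{-2}\langle iJf,f\rangle$. For small $\delta>0$ we have $\mathcal E\simeq\|f\|^2$ and
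$$\mathcal E'\le-c\|f^\perp\|_\nu^2-c\delta\sigma^2\|f\|_\nu^2+C\delta\sigma\|f^\perp\|_\nu\|f\|_\nu\le-c'\sigma^2\|f\|_\nu^2 .\tag{10}$$

*Decay.* Take $W\simeq\langle v\rangle^6$ in (8). With (7), this gives
$$\frac d{dt}\|f\|_W^2+\|f\|_{W\nu}^2\le C\|f\|_\nu^2 .$$
Since $1/\nu\le CW\nu$ and $f(0)$ is supported in $B_N$, integrating this inequality and (10) yields
$$\int_0^\infty\|f\|_{1/\nu}^2\,dt\le C\sigma^{-2}\|f(0)\|^2 .$$
By (10) and $\|f\|^2\le\|f\|_\nu\|f\|_{1/\nu}$,
$$(t^2\mathcal E)'\le Ct\|f\|_\nu\|f\|_{1/\nu}-c'\sigma^2t^2\|f\|_\nu^2\le C\sigma^{-2}\|f\|_{1/\nu}^2 .$$
Thus $t^2\mathcal E\le C\sigma^{-4}\|f(0)\|^2$. As $\mathcal E$ is nonincreasing, we conclude that
$$\|f(t)\|^2\le C(1+\sigma^2t)^{-2}\|f(0)\|^2 .$$

Now integrate in $\xi$. On $|\xi|\le1$, use the $L^1_x$ bound on $f_0$ and $\int_{|\xi|\le1}(1+\sigma^2t)^{-2}d\xi\le C(1+t)^{-3/2}$. On $|\xi|\ge1$, use $\sigma\ge1/2$ and Plancherel's theorem. ∎

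## 4. The linear estimate with polynomial weights

For functions on $[0,\infty)$ define
$$|\phi|_D=\sup_t(1+t)^{3/4}|\phi(t)|,\qquad|\phi|_Z=\int_0^\infty|\phi|\,dt+\sup_tt|\phi(t)| .$$

**Lemma 3.** *For convolution on $[0,\infty)$ and every $\nu>0$,*
$$|\psi*\phi|_Z\le|\psi|_Z|\phi|_Z,\qquad|\psi*\phi|_D\le7|\psi|_Z|\phi|_D,\qquad|\nu e^{-\nu t}|_Z=1+e^{-1}.$$

*Proof.* The first claim follows from $t(\psi*\phi)=(t\psi)*\phi+\psi*(t\phi)$. The third is a direct computation. For the second, split $\int_0^t|\psi(t-s)|(1+s)^{-3/4}ds$ at $s=t/2$. It is at most
$$\sup_\tau\tau|\psi(\tau)|\cdot\frac2t\int_0^{t/2}(1+s)^{-3/4}ds+\Big(1+\frac t2\Big)^{-3/4}\|\psi\|_{L^1}\le4\Big(1+\frac t2\Big)^{-3/4}|\psi|_Z .$$
Finally, $4\cdot2^{3/4}<7$. ∎

For $f(t,x,v)$ and $E\in\{D,Z\}$, put
$$\|f\|_{E,q,l}=\sup_v\frac1{m_l(v)}\Big|\,t\mapsto\|f(t,\cdot,v)\|_{L^q_x}\Big|_E .$$
Note that the time norm is taken *before* the supremum in $v$. We use four of these norms:
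$$\|f\|_{\mathcal Y}=\|f\|_{D,\infty,k}+\|f\|_{D,2,j},\qquad\|f\|_{\mathcal Z}=\|f\|_{Z,1,j}+\|f\|_{Z,2,j}.$$
The space $\mathcal Y$ is complete, and $\|f\|_{\mathcal Y}\simeq\sup_t(1+t)^{3/4}\|f(t)\|_{Y_{j,k}}$.

Translations preserve $L^q_x$ norms, and $7(1+e^{-1})<10$. So Minkowski's inequality, Lemma 3 and (6) give, in each of the four norms,
$$\|Th\|\le10\|h/\nu\|,\qquad\|TRf\|\le\tfrac12\|f\| .\tag{11}$$

**Proposition 4.** *If $\|a\|_{\mathcal Y}+\|a\|_{\mathcal Z}<\infty$, then $g=\Lambda a:=\sum_{n\ge0}(TK)^na$ solves $g=a+TKg$, and*
$$\|g\|_{\mathcal Y}\le C\big(\|a\|_{\mathcal Y}+\|a\|_{\mathcal Z}\big).$$

*Proof.* Normalize $\|a\|_{\mathcal Y}+\|a\|_{\mathcal Z}=1$. Replace the time weight $(1+t)^{3/4}$ in $\mathcal Y$ by $e^{-\lambda t}$. By (4), $TK$ then has norm at most $\sup_v(\nu/20+C)/(\nu+\lambda)$, which is less than $1$ for large $\lambda$. So the series converges in this norm and solves the equation.

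In particular, $\|g\|_{\mathcal Y}$ is finite when restricted to any interval $[0,t_*]$. We work on such an interval, with constants independent of $t_*$. Lemma 3 and (11) still apply, since a convolution at time $t$ involves only earlier times.

*Step 1: reduction to a local density.* Put
$$\rho(t,x)=\int_{B_N}|g(t,x,v)|\,dv,\qquad\rho_q=\sup_{t\le t_*}(1+t)^{3/4}\|\rho(t)\|_{L^q_x}.$$
By (7), $|Ag|\le C\nu m_k\rho$. Apply (11) to $g=a+TRg+TAg$ and absorb the middle term:
$$\|g\|_{D,2,j}\le2+C\rho_2,\qquad\|g\|_{D,\infty,k}\le2+C\rho_\infty .\tag{12}$$

*Step 2: the $L^2_x$ bound.* Let $g_1=\sum_{n\ge0}(TR)^na$. By (11), $\|g_1\|_{\mathcal Y}+\|g_1\|_{\mathcal Z}\le2$. The remainder $g_2=g-g_1$ solves $g_2=TKg_2+TAg_1$. Hence
$$g_2=\sum_{n\ge0}(TK)^nTAg_1=\int_0^tU(t-s)Ag_1(s)\,ds .$$
The last equality is the Dyson expansion of $U$, valid because $Ag_1\in L^\infty_tL^2_xH$.

The function $\psi(s)=\int_{B_N}\|g_1(s,\cdot,\eta)\|_{L^1\cap L^2}\,d\eta$ satisfies $|\psi|_Z\le C\|g_1\|_{\mathcal Z}\le C$. By (7) and Lemmas 2 and 3,
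$$\|g_2(t)\|_{L^2_xH}\le C\int_0^t(1+t-s)^{-3/4}\psi(s)\,ds\le C(1+t)^{-3/4}.$$
Together with $\|g_1\|_{D,2,j}\le2$, this gives $\rho_2\le C$. By (12), $\|g\|_{D,2,j}\le C$.

*Step 3: the $L^\infty_x$ bound.* Write $G=\|g\|_{D,\infty,k}$. Fix $p\in(3,\infty)$ so large that its conjugate exponent satisfies $\alpha p'<3$. By (5), $\|\kappa(\cdot,\eta)\|_{L^{p'}(B_N)}\le C\langle\eta\rangle$. By Step 2 and interpolation,
$$\|g(s,\cdot,\eta)\|_{L^p_x}\le C(1+s)^{-3/4}G^{1-2/p}m_j(\eta).$$
Apply Hölder's inequality in $v$ for fixed $\eta$, and change variables $v\mapsto x-\tau v$:
$$\int_{B_N}|Kg(s,x-\tau v,v)|\,dv\le C\tau^{-3/p}\int\langle\eta\rangle\|g(s,\cdot,\eta)\|_{L^p_x}\,d\eta\le C\tau^{-3/p}(1+s)^{-3/4}G^{1-2/p}.$$
On $B_N$ we have $\nu\ge c$, and $|e^{-c\tau}\tau^{-3/p}|_Z<\infty$. So $g=a+TKg$ and Lemma 3 give $\rho_\infty\le C+CG^{1-2/p}$. By (12), $G\le C+CG^{1-2/p}$, and hence $G\le C$. Let $t_*\to\infty$. ∎

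## 5. Proof of the theorem

### Existence and decay

Let $\varepsilon=\|g_0\|_{X_{j+d,k+d}}$. We have $|e^{-\nu t}|_D+|e^{-\nu t}|_Z\le C(1+\nu^{-1})\le Cw_d$. Therefore
$$\|Sg_0\|_{\mathcal Y}+\|Sg_0\|_{\mathcal Z}\le C\varepsilon .$$
For $(q,l)=(\infty,k)$, $(2,j)$ and $(1,j)$, Lemma 1 and the inequalities of Minkowski and Hölder give
$$\|Q(f,h)(t,\cdot,v)\|_{L^q_x}\le C\nu(v)m_l(v)(1+t)^{-3/2}\|f\|_{\mathcal Y}\|h\|_{\mathcal Y}.$$
The function $(1+t)^{-3/2}$ has finite $D$ and $Z$ norms. By (11) and Proposition 4, there is $C_1$ with
$$\|\Lambda Sg_0\|_{\mathcal Y}\le C_1\varepsilon,\qquad\|\Lambda TQ(f,h)\|_{\mathcal Y}\le C_1\|f\|_{\mathcal Y}\|h\|_{\mathcal Y}.$$
If $8C_1^2\varepsilon_0\le1$, the map $g\mapsto\Lambda\big(Sg_0+TQ(g,g)\big)$ is a contraction of the ball $\|g\|_{\mathcal Y}\le2C_1\varepsilon$. Its fixed point solves (1) and has the stated decay.

### Positivity and uniqueness

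Put $m=m_{l_0}$, so that $|g|\le C\varepsilon_0m$. Both remaining claims follow from one observation.

Suppose $|f|\le Th$, where $h$ vanishes before time $t_0$. Let $\Delta<\infty$ be the supremum of $|f|/m$ over $[t_0,t_0+\tau]\times\mathbb R^6$. Suppose that on this strip
$$h\le(\nu/2+C)\,\Delta\,m .\tag{13}$$
Then $\Delta\le(1/2+C\tau)\Delta$, so $\Delta=0$ if $\tau$ is small.

We apply this successively from $t_0=0$, with a step $\tau$ independent of $t_0$. In both applications, $h$ vanishes for as long as $f$ does.

*Positivity.* Let $F=\mu+g$ and $f=\max(-F,0)$. For small $\varepsilon_0$ we have $|F|\le m$. Along characteristics, $F$ is locally Lipschitz and
$$(\partial_t+v\cdot\nabla_x+\nu)F=Q_+(F,F)-Q_-(g,F).$$
Multiply by $-\mathbf 1_{F<0}$ and use $f(0)=0$. This gives $f\le Th$ with
$$h=Q_+(|F|,f)+Q_+(f,|F|)+Q_-(|g|,f).$$
By (4) and Lemma 1, $h\le(\nu/20+C+C\varepsilon_0\nu)\Delta m$ on the strip. So (13) holds for small $\varepsilon_0$, and $f=0$.

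*Uniqueness.* Let $\tilde g$ be another solution with $w_{k_0}\tilde g$ bounded on $[0,t_*]$. Here suprema may be read as essential suprema. The difference $f=\tilde g-g$ satisfies $|f|\le Th$ with
$$h=|Kf+Q(g,f)+Q(f,g)+Q(f,f)| .$$
Let $C_*$ denote constants that may depend on $\tilde g$ and $t_*$. By Lemma 1, $h\le C_*\nu m_{k_0}\le C_*m$, because $\gamma\le1$ and $k_0=l_0+1$. Hence $\Delta\le C_*\tau$ if $f$ vanishes up to time $t_0$. By (4) and Lemma 1, on the strip,
$$h\le\big(\nu/20+C+C(\varepsilon_0+C_*\tau)\nu\big)\Delta m .$$
So (13) holds for small $\varepsilon_0$, independent of $\tilde g$, and small $\tau$. Thus $\tilde g=g$ on $[0,t_*]$, and $t_*$ is arbitrary. ∎
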